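\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Step}{\textnormal{\textsc{Step}}}
\newcommand{\Descend}{\textnormal{\textsc{Descend}}}
\newcommand{\Sift}{\textnormal{\textsc{Sift}}}

\title{Graph Searching When a Constant Fraction\\ of the Predictions Are Wrong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent walks through an unknown graph looking for a goal, and every node displays a prediction of its distance to that goal. Known guarantees charge for each wrong prediction, or grow with the size of the graph. They therefore say little when a fixed fraction of a huge graph is mislabeled. Can the agent still travel only $O(OPT)$?

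We show that it can, on \emph{every} graph of bounded degree. Suppose each node is corrupted independently with probability $p$, and an adaptive adversary chooses the corrupted predictions. For every $p<1/2$ we give a deterministic algorithm with expected cost $O(OPT)$. The remaining predictions may also be off by a constant. The threshold is sharp: for $p\ge1/2$, every algorithm can be forced to pay $\Omega(OPT\sqrt{\log OPT})$. Yet the cost never becomes exponential. For every $p<1$, quasi-polynomial cost in $OPT$ is achievable, even if the adversary knows all corrupted nodes in advance.
\end{abstract}

\section{Introduction}

An agent stands at a root $r$ of an unknown graph $G$ and must walk to a hidden goal $g$. It discovers the graph as it moves, and pays for every edge it traverses. Each node $v$ displays a number $f(v)$ that is supposed to be its distance to $g$. Banerjee, Cohen-Addad, Gupta and Li~\cite{BCGL} introduced this model of search guided by a score function. On trees of maximum degree $\Delta$ they achieve cost $O(D+\Delta|\cE|)$, where $D=d(r,g)$ is the optimal cost and $\cE$ is the set of nodes with a wrong prediction. Their main open question is what can be done beyond trees.

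There is a second obstacle to using such a guarantee. A learned predictor has an error \emph{rate}, and the graphs it is used on are often exponentially larger than $D$. If one prediction in a hundred is wrong, then $|\cE|$ is proportional to the size of the graph, and a bound linear in $|\cE|$ is no better than depth-first search. This paper addresses both obstacles together.
\begin{quote}
\emph{Can the goal be reached at cost $O(D)$, in an arbitrary bounded-degree graph, when a constant fraction of all predictions are wrong?}
\end{quote}

Some assumption on the location of the errors is needed, since otherwise they could fill an exponentially large subtree containing the goal. We let their locations be random and leave everything else to an adversary. After $G$, $r$ and $g$ are fixed, each node is \emph{corrupted} independently with probability $p$, and is \emph{honest} otherwise. An honest node must satisfy $|f(v)-d(v,g)|\le a$, for a fixed integer $a\ge0$. A corrupted node may display anything. Predictions are permanent, so revisiting a node reveals nothing new. The adversary knows the graph, the goal and the algorithm, and comes in two strengths.
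\begin{description}
\item[The Adaptive Adversary] chooses $f(v)$ when $v$ is first observed. It knows which of the nodes observed so far, including $v$, are corrupted.
\item[The Omniscient Adversary] knows the whole corrupted set from the start.
\end{description}

\subsection{Our Results}

Our algorithms are given $p$, $a$ and $\Delta$. They know nothing else about the graph, and they do not know $D$.

\begin{theorem}[Exploration]\label{thm:main}
Fix $p<1/2$ and $a\ge0$. There is a deterministic algorithm that, on every graph of maximum degree $\Delta$ and against every adaptive adversary, reaches the goal with expected cost
\[ O(\Delta^{3a+4}\cdot D). \]
The hidden constant depends only on $p$ and $a$.
\end{theorem}

The tolerated error rate does not depend on the degree. This separates distance predictions from hints that point to a better neighbor. With such pointers the expected cost is exponential in $D$, already on trees, once the error rate exceeds about $1/\sqrt\Delta$~\cite{BFKR}.

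The theorem also covers the case in which no prediction is exactly right.

\begin{corollary}[Additive Noise]
Suppose $f(v)=d(v,g)+\xi_v$, where the $\xi_v$ are independent samples from any fixed, known distribution on the reals. Then expected cost $O(D)$ is achievable on all graphs of bounded degree.
\end{corollary}
\begin{proof}
Choose $a$ with $\Pr[|\xi_v|>a]<1/2$, and call $v$ corrupted if $|\xi_v|>a$.
\end{proof}

Next we show that $1/2$ is exactly the threshold for linear cost.

\begin{theorem}[Exploration Lower Bound]\label{thm:lb}
Let $p\ge1/2$. For every randomized algorithm there are instances with $\Delta=3$, $a=0$ and arbitrarily large $D$ on which an adaptive adversary forces expected cost $\Omega(D\sqrt{\log D})$. This holds even if the algorithm knows the graph.
\end{theorem}

Beyond the threshold, any positive fraction of correct predictions still rules out exponential cost.

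\begin{theorem}[Any Error Rate]\label{thm:any}
Fix $p<1$ and $\Delta$, let $a=0$, and put $q=\lceil 2/(1-p)\rceil$. There is a deterministic algorithm whose expected cost against every omniscient adversary is $\exp(O(\log^{q+1}(2D)))$.
\end{theorem}

Finally, \S\ref{sec:further} bounds the memory needed for Theorem~\ref{thm:main}. It also gives a short proof of the conjecture from~\cite{BCGL} on planning in graphs of bounded doubling dimension.

\subsection{Our Techniques}

The median prediction among the $s$ nodes nearest to $v$ estimates $d(v,g)$, except with probability exponentially small in $s$. Its accuracy is the radius of this sample, which can be almost $s$. To see progress through such an error, the agent must look several radii ahead. A ball of that size may contain $\Delta^{\Omega(s)}$ nodes, and this would cancel the gain from the median.

The main observation is that the two bad cases exclude each other. Where samples have a large radius, the graph has few nodes nearby. Where it has many, samples have a small radius and no long look-ahead is needed. We therefore follow a path only until its length is three times the radius of the sample at its endpoint. This produces $\Delta^{O(1)}s^{O(\log s)}$ candidates, which is \emph{subexponential} in $s$ for every graph (\S\ref{sec:step}). The same count limits how many samples contain any one node.

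With constant $s$, the agent meets misleading samples at a constant rate, and each is a permanent trap. We audit its progress at geometrically spaced intervals, with larger samples for longer intervals. A failed audit causes the interval to be redone with the larger samples. A bad sample of size $s$ is so unlikely that it pays for the repairs it causes (\S\ref{sec:general}).

When $p\ge1/2$ medians are useless. We then keep a list of candidates. Either some sample certifies progress and the list collapses, or the adversary must spend a fixed share of every sample on high predictions. In the second case we recurse on the remaining share (\S\ref{sec:any}).

\subsection{Related Work}

\textbf{Graph Searching with Predictions.} The closest work is~\cite{BCGL}. Its analysis of trees with a known goal distance charges only for errors that are visited, which is informative for error rates well below $1/\Delta$. DePavia, Tani and Vakilian~\cite{DTV} treat general weighted graphs. Their exploration bounds depend on the number of nodes and on the magnitudes of the errors, and they study random errors experimentally. Independent errors in a heuristic have been analyzed for $A^*$ on trees~\cite{HDP} and, recently, for greedy best-first search~\cite{Asai}. We know of no earlier linear bound for general graphs at a constant error rate.

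\textbf{Noisy Search.} In noisy binary search and its extensions to graphs~\cite{FRPU,EKS}, repeating a query gives a fresh answer. Permanent random faults were studied by Boczkowski, Feige, Korman and Rodeh~\cite{BFKR}, for pointers on trees. Our model is the analogue of theirs for distance predictions.

\textbf{Hierarchical Error Correction.} Checking longer stretches of a computation with more reliable tests is an old idea. It appears in the work of G\'acs~\cite{Gacs} and Schulman~\cite{Schulman}, and \S\ref{sec:general} follows that pattern.

\section{Problem Setup and Definitions}

The graph $G=(V,E)$ is connected and undirected. It has unit edge lengths and maximum degree at most $\Delta\ge2$. Nodes have distinct, totally ordered names. We write $d(v):=d(v,g)$ and assume $D=d(r)\ge1$. Let $B(v,t)$ be the set of nodes within distance $t$ of $v$.

On \emph{visiting} a node, the agent learns whether it is the goal. It also \emph{observes} the names and predictions of that node and its neighbors. After paying $T\ge1$ it has observed at most $(\Delta+1)(T+1)\le3\Delta T$ nodes. Every procedure below stops as soon as the goal is visited. We say that a procedure \emph{completes} if it ends without this happening.

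\begin{definition}[Samples]
Let $s\ge2$. Order the nodes by distance from $v$, breaking ties by name. The \emph{sample} $N_s(v)$ consists of the first $s$ nodes. Its \emph{radius} $\rho_s(v)$ is their largest distance from $v$, and $\mu_s(v)$ is a median of their predictions. The sample is \emph{good} if more than half of its nodes are honest, and \emph{bad} otherwise.
\end{definition}

The set $N_s(v)$ depends only on the graph. We have $1\le\rho_s(v)<s$, and
\begin{equation}\label{eq:ball}
B(v,\rho_s(v)-1)\subseteq N_s(v),\qquad \rho_s(v)\ge t\iff |B(v,t-1)|<s .
\end{equation}
Every honest prediction in $N_s(v)$ is within $\rho_s(v)+a$ of $d(v)$. Hence
\begin{equation}\label{eq:median}
|\mu_s(v)-d(v)|\le\rho_s(v)+a\qquad\text{if $N_s(v)$ is good.}
\end{equation}

An agent at $v$ \emph{surveys} $N_s(v)$ by visiting its nodes in order, returning to $v$ after each. This is possible because all nodes at one distance are observed once those at the previous distance have been visited. A survey costs at most $2s^2$. If $|V|<s$, the survey finds the goal within this cost and ends the search; we regard such a sample as good.

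\section{Exploring with Good Samples}\label{sec:step}

This section gives a procedure $\Step_s$ that moves the agent closer to the goal whenever its samples are good. Fix $s$, and drop it from the subscripts of $\rho$ and $\mu$.

\begin{theorem}\label{thm:step}
There is a constant $K=K(a)$ such that $Q(s):=\Delta^{3a+3}\exp(K\ln^2s)$ is at least $2s^2$ and has the following properties.
\begin{enumerate}
\item[(i)] $\Step_s$ costs at most $Q(s)$, whatever the predictions.
\item[(ii)] If $\Step_s$ completes and surveys only good samples, it lowers $d$ by at least $1$.
\item[(iii)] Each node belongs to $N_s(v)$ for at most $Q(s)$ centers $v$.
\end{enumerate}
\end{theorem}

\subsection{Definitions: Hops and the Hop Tree}

The \emph{hop length} at $v$ is $h(v):=\max(1,\rho(v)-1)$. Note that $h(v)\le\rho(v)$.

\begin{definition}[Hop Tree]
The \emph{hop tree} of a node $c$ is a rooted tree of pairs $(v,t)$, with root $(c,0)$. A pair $(v,t)$ is a leaf if $t\ge3(\rho(v)+a)$. Otherwise it is internal, and its children are the pairs $(w,t+h(v))$ with $d(v,w)=h(v)$.
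\end{definition}

This tree also depends only on the graph. After surveying $N_s(v)$, the agent knows the children of $(v,t)$ and shortest paths to them.

\subsection{The \textsc{Step} Algorithm}

Starting at $c$, the procedure $\Step_s$ does the following.
\begin{enumerate}
\item Traverse the hop tree of $c$ depth-first, surveying $N_s(v)$ at every pair $(v,t)$.
\item Walk to the node $v$ of a leaf that minimizes $\mu(v)+\rho(v)+a$.
\end{enumerate}

\subsection{Analysis of the \textsc{Step} Algorithm}

\begin{lemma}[Small Hop Tree]\label{lem:hop}
A hop tree has depth $H=O(a+\log s)$ and at most $(H+1)\Delta^{3a+3}s^H$ pairs.
\end{lemma}
\begin{proof}
Consider the internal pairs $(v,t)$ on a path from the root. The integer $t$ strictly increases, so at most $6a+6$ of them have $t<6a+6$. Each of the others satisfies
\[ \rho(v)>t/3-a\ge t/6+1 . \]
For these, $h(v)>t/6$ and $t<6s$. So each multiplies $t$ by at least $7/6$, and there are at most $1+\log_{7/6}s$ of them. This bounds the depth.

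If $\rho(v)\ge2$, the pair has at most $s$ children, by~\eqref{eq:ball}. If $\rho(v)=1$, it has at most $\Delta$ children. In that case $t<3a+3$, so this happens at most $3a+3$ times on a path. A uniformly random descent from the root therefore reaches each pair with probability at least $\Delta^{-(3a+3)}s^{-H}$. This bounds the number of pairs at each depth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
(i) Each pair accounts for one survey and at most three traversals of a hop. Apply Lemma~\ref{lem:hop} and take $K$ large.

(ii) Follow a shortest $c$--$g$ path down the hop tree. Suppose we are at an internal pair $(v,t)$ with $d(v)=d(c)-t$. If $d(v)<h(v)$, then $g\in N_s(v)$ and the procedure does not complete. Otherwise the node $h(v)$ steps further along the path gives a child with the same property. So some leaf $(v,t)$ has $d(v)=d(c)-t$. By~\eqref{eq:median},
\[ \mu(v)+\rho(v)+a\le d(c)-t+2(\rho(v)+a)\le d(c)-1 . \]
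By~\eqref{eq:median} again, the chosen node $v'$ has $d(v')\le\mu(v')+\rho(v')+a\le d(c)-1$.

(iii) Suppose $w\in N_s(v)$, and let $\ell=d(v,w)$. Then $|B(v,\ell-1)|<s$. Let $x$ lie on a shortest $w$--$v$ path, at distance $t\ge1$ from $w$. Since $B(x,t-1)\subseteq B(v,\ell-1)$, we get $\rho(x)\ge t$ from~\eqref{eq:ball}. So $(x,t)$ is not a leaf.

We can therefore follow this path down the hop tree of $w$ until we reach a pair $(x,t)$ with $d(x,v)<h(x)$. Then $v\in N_s(x)$. The number of possible $v$ is thus at most $s$ times the size of the hop tree of $w$.
\end{proof}

\section{The General Exploration Algorithm}\label{sec:general}

We now allow bad samples and prove Theorem~\ref{thm:main}. Let $\gamma:=2(1/2-p)^2$. By Hoeffding's inequality, a fixed sample of size $s$ is bad with probability at most $\exp(-\gamma s)$.

\subsection{Definitions}

Given a base size $s_0\ge2$, put $u:=s_0+a$ and define
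\[ s_j:=(j+1)s_0,\qquad L_j:=u(4^j+2j+4),\qquad W_j:=12u\,8^j\,Q(s_j). \]
At level $j$, these are the sample size, the progress we aim for, and a bound on the worst-case cost. We choose $s_0$ so that
\begin{equation}\label{eq:s0}
\Delta\,W_{j+1}^2\,Q(s_j)\exp(-\gamma s_j)\le 2^{-j}/144\qquad\text{for all }j\ge0 .
\end{equation}
It suffices to take $s_0=\lceil K'\log_2\Delta\rceil$ with $K'=K'(p,a)$ large. Indeed, the logarithm of $144\cdot2^j\Delta W_{j+1}^2Q(s_j)$ is $O(j+\log\Delta+\log^2s_j)$, with a constant depending only on $a$. This is $O(s_j/\sqrt{K'})$, which is at most $\gamma s_j$ for large $K'$.

\subsection{The \textsc{Descend} Algorithm}

The procedure $\Descend_0$ performs $\Step_{s_0}$ exactly $L_0$ times. For $j\ge1$, the procedure $\Descend_j$ starts at a node $c$ and does the following.
\begin{enumerate}
\item Survey $N_{s_j}(c)$.
\item Run $\Descend_{j-1}$ four times in succession, ending at a node $c'$.
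\item Survey $N_{s_j}(c')$.
\item If $\mu_{s_j}(c)-\mu_{s_j}(c')<L_j+2(j+1)u$, \emph{repair}: retrace the walk of line~2 back to $c$, and then perform $\Step_{s_j}$ exactly $L_j$ times.
\end{enumerate}
The full algorithm works in rounds $J=0,1,2,\dots$. Round $J$ runs $\Descend_J$ from $r$ and then retraces its walk to $r$.

Call a level-$j$ call \emph{faulty} if it surveys a bad sample itself, that is, outside its recursive calls. Such a sample has size $s_j$. Call it \emph{marked} if it or one of its four children is faulty.

\begin{lemma}[Progress]\label{lem:progress}
A level-$j$ call costs at most $W_j$. If it is not faulty and completes, it lowers $d$ by at least $L_j$. If it is not marked, it does not repair.
\end{lemma}
\begin{proof}
The worst-case cost at level $j$ is at most eight times that at level $j-1$, plus $(L_j+2)Q(s_j)\le6u4^jQ(s_j)$. Unrolling gives at most $6uQ(s_j)\sum_{i\le j}8^{j-i}4^i\le W_j$.

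Suppose the call is not faulty. If $j=0$ or the call repairs, Theorem~\ref{thm:step}(ii) gives a drop of $L_j$. Otherwise the test in line~4 gives this drop, because each of the two medians is accurate to within $s_j+a\le(j+1)u$.

If the children are not faulty either, line~2 lowers $d$ by at least $4L_{j-1}\ge L_j+4(j+1)u$. The medians then differ by at least $L_j+2(j+1)u$, so there is no repair.
\end{proof}

\subsection{Bounding the Movement Cost}

A sample is \emph{touched} once one of its nodes has been observed. Let $T_J$ be the total cost of rounds $0,\dots,J$, with $T_{-1}=0$. Let $X_j^J$ be the number of centers $v$ such that $N_{s_j}(v)$ is bad and is touched by the end of round $J$. Rounds after the goal is found are empty. Put $A:=7uQ(s_0)$. The next bound holds for every pattern of errors.

\begin{lemma}[Bounded Cost]\label{lem:cost}
$\displaystyle T_J-T_{J-1}\le 2A\,4^J+12\sum_{j\ge0}W_{j+1}^2\,X_j^J .$
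\end{lemma}
\begin{proof}
We bound the cost of the call $\Descend_J$; retracing at most doubles it. A marked call is \emph{maximal} if none of its proper ancestors is marked. No repair happens outside the maximal marked calls. The cost outside them therefore comes from level-$0$ calls and from the surveys in lines~1 and~3. It is at most
\[ 4^JL_0Q(s_0)+\sum_{j\ge1}4^{J-j}\cdot4s_j^2\le4^J\bigl(5uQ(s_0)+8s_0^2\bigr)\le A4^J . \]

We claim that distinct maximal marked calls start at distinct values of $d$. If the top call is marked, there is only one. Otherwise, the walk is a concatenation of surveys, unmarked level-$0$ calls, and maximal marked calls. Surveys end where they start. A maximal marked call has an unmarked parent, so it is not faulty. By Lemma~\ref{lem:progress}, every call in this concatenation that completes strictly lowers $d$. The claim follows.

Charge the cost of each maximal marked call of level $j$ to a bad sample that it or one of its children surveyed. This sample has size $s_j$ or $s_{j-1}$, and its center is within distance $W_j$ of the start of the call. By the claim, a sample is charged by at most $2W_j+1\le3W_j$ calls of level $j$, each of cost at most $W_j$. A sample of size $s_j$ thus receives at most $3W_j^2+3W_{j+1}^2\le6W_{j+1}^2$ in total.
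\end{proof}

\subsection{Bounding the Number of Bad Samples}

The adversary can steer the agent toward bad samples that it has partly seen. We avoid this dependence by counting each sample at the moment it is first touched.

\begin{lemma}[Few Bad Samples]\label{lem:touch}
$\E[X_j^J]\le3\Delta\,Q(s_j)\exp(-\gamma s_j)\,\E[T_J]$.
\end{lemma}
\begin{proof}
Fix any random choices of the adversary, and fix a center $v$. Until a node of $N_{s_j}(v)$ is observed, the run depends only on which nodes outside this set are corrupted. So the event that the sample is touched by the end of round $J$ is independent of the event that it is bad.

Summing over $v$, we find that $\E[X_j^J]$ is at most $\exp(-\gamma s_j)$ times the expected number of centers with a touched sample. At most $3\Delta T_J$ nodes are observed. By Theorem~\ref{thm:step}(iii), each touches at most $Q(s_j)$ samples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
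We always have $T_J\le2\sum_{j\le J}W_j\le3W_J$, so $\E[T_J]$ is finite. Lemmas~\ref{lem:cost} and~\ref{lem:touch} together with~\eqref{eq:s0} give
\[ \E[T_J]\le\E[T_{J-1}]+2A4^J+\tfrac12\E[T_J]. \]
Hence $\E[T_J]\le2\E[T_{J-1}]+4A4^J$, and by induction $\E[T_J]\le8A4^J$.

Let $J^*$ be the least index with $L_{J^*}\ge D$. Then $u4^{J^*}\le\max(u,4D)$. For $J\ge J^*$, Lemma~\ref{lem:progress} shows that round $J$ finds the goal unless its top call is faulty. So round $J+1$ is run with probability at most
\[ \E[X_J^J]\le9\Delta W_JQ(s_J)\exp(-\gamma s_J). \]
That round costs at most $2W_{J+1}$, so by~\eqref{eq:s0} it contributes at most $2^{-J}/8$ to the expectation. The expected total cost is therefore at most
\[ 8A4^{J^*}+1=O(uQ(s_0)\,D). \]
Since $s_0=O(\log\Delta)$, we have $uQ(s_0)=O(\Delta^{3a+4})$.
\end{proof}

\section{The Lower Bound}

We now prove Theorem~\ref{thm:lb}. We may assume $p=1/2$, since the adversary can treat a random part of the corrupted nodes as honest. The goal and the adversary will be random. It then suffices to consider deterministic algorithms that reach the goal almost surely.

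The idea is to place a junction with $m$ exits at every stage of the route. Eventually one junction is entirely corrupted. Below it each node has only two possible distances to the goal, and at $p=1/2$ the adversary can hide which is the true one.

\subsection{The Instance}

Let $m=2^h$ with $h\ge1$. A \emph{junction} consists of $m+1$ complete binary trees of depth $h$. For each pair of trees, an edge joins a leaf of one to a leaf of the other, and every leaf is used once. One root is the \emph{entrance} and the other $m$ are \emph{exits}. Any two roots are at distance exactly $R:=2h+1$. A junction has $b=(m+1)(2m-1)$ nodes.

Arrange junctions in an $m$-ary tree with $n:=2^{b+2}$ levels, and let $r$ be the top entrance. From each exit, a \emph{link} (a path of length $R$) leads to the entrance of a child junction. On the last level it leads to a \emph{terminal} node. The maximum degree is $3$. The goal is a uniformly random terminal, so $D=2Rn$ and $m=\Theta(\sqrt{\log D})$. The junctions on the route to $g$ are \emph{true}. A link is \emph{crossed} once its $R-1$ interior nodes have been visited.

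\textbf{The adversary.} A \emph{phase} starts when the entrance of a true junction $Y$ is first observed, provided no phase is in progress. It ends when an honest node of $Y$ is observed or the goal is reached.

Let \emph{branch $i$} be everything beyond exit $i$ of $Y$, and let $i^*$ be the branch containing $g$. Put $g_{i^*}=g$, and choose a uniformly random terminal $g_i$ in each other branch. For $v$ in branch $i$, the distance $d(v,g_j)$ is the same for all $j\ne i$. Thus $v$ has two candidate values: this common distance, and $d(v,g_i)$. One of them is $d(v)$. During the phase, a newly observed corrupted node in a branch displays the other one. In all other cases corrupted nodes display $0$.

\subsection{Analysis}

\begin{lemma}[Phases Are Slow]\label{lem:phase}
Condition on the history before a phase. Let $x$ be the number of links between $Y$ and $g$ that are crossed during the phase. The expected cost of the phase is at least $\frac12(R-1)(m-1)\E[x]$.
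\end{lemma}
\begin{proof}
No earlier prediction depends on which terminal below $Y$ is the goal. So, given also $g_1,\dots,g_m$, the index $i^*$ is uniform.

Until the phase ends, the distribution of the predictions does not depend on $i^*$. A node in a branch shows each candidate value with probability $1/2$. Corrupted nodes of $Y$ show $0$. Every other node is equidistant from all the $g_i$.

We can therefore couple the $m$ cases with one fictitious run, in which no $g_i$ is declared to be the goal. This run stops when an honest node of $Y$ is observed or all the $g_i$ have been visited. If $i^*=i$, the real phase is this run cut off at the first visit to $g_i$, if there is one.

Let $x_j$ be the number of links between $Y$ and $g_j$ crossed in the fictitious run. Let $c_{ij}$ count those crossed before the cut at $g_i$. When $i^*=i$, we have $x=x_i$, and the phase costs at least $(R-1)\sum_{j\ne i}c_{ij}$.

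Fix $i\ne j$. If neither $g_i$ nor $g_j$ is visited, then $c_{ij}+c_{ji}=x_i+x_j$. If, say, $g_j$ is visited first, then $c_{ij}=x_j\ge x_i$. In both cases $c_{ij}+c_{ji}\ge(x_i+x_j)/2$. Summing over pairs gives
\[ \sum_i\sum_{j\ne i}c_{ij}\ge\frac{m-1}{2}\sum_ix_i . \]
Divide by $m$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\Xi$ be the sum of $x$ over all phases. Each true junction either starts a phase, or is first observed when a link counted in $\Xi$ is crossed.

Suppose $\Xi<n/4$. Then at least $n/4$ of the top $n/2$ true junctions start phases. None of these is entirely corrupted, because its phase would last until the goal is reached and would contribute at least $n/2$ to $\Xi$.

The junction of a new phase is unobserved before the phase starts. It is therefore entirely corrupted with probability $2^{-b}$, independently of the earlier phases and their junctions. So
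\[ \Pr[\Xi<n/4]\le(1-2^{-b})^{n/4}\le1/e, \]
and $\E[\Xi]\ge n/8$. Phases are disjoint in time. By Lemma~\ref{lem:phase}, the expected cost is at least $(R-1)(m-1)n/16=\Omega(mD)$.
\end{proof}

\section{Exploring at Any Error Rate}\label{sec:any}

This section proves Theorem~\ref{thm:any}, so $a=0$ and $q=\lceil2/(1-p)\rceil$. Fix a sample size $s$. A sample is \emph{rich} if more than $s/q$ of its nodes are honest. By Hoeffding's inequality, a fixed sample fails to be rich with probability at most $\exp(-2s/q^2)$.

\subsection{The \textsc{Sift} Algorithm}

\begin{definition}[Witness]
Let $C_k:=5^k$. A node $w$ is a \emph{$k$-witness} for $(F,\ell)$ if $\rho_s(w)\le\ell$ and more than $ks/q$ predictions in $N_s(w)$ are at most $F+2C_k\ell$.
\end{definition}

The procedure $\Sift_k(c,F,\ell)$ takes a node $c$, a claimed upper bound $F$ on $d(c)$, and an integer $\ell\ge1$. It returns either a list of nodes or a $k$-witness for $(F,\ell)$, and it ends at $c$. The list is meant to contain a node with $d\le F-\ell$. There are no $q$-witnesses, so $\Sift_q$ always returns a list.

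$\Sift_0$ surveys $N_s(c)$. If $\rho_s(c)>\ell$, it returns the list $B(c,\ell)$. Otherwise it returns $c$ as a witness if $c$ is one, and the empty list if not.

For $k\ge1$, write $C=C_{k-1}$. Start with bound $F'=F$, list $M=\{c\}$ and counter $x=0$. While $F'-x>F-\ell$, put $y=\lfloor x/(8C)\rfloor$ and do the following.
\begin{enumerate}
\item If $y=0$, visit all nodes of $M$, replace $M$ by the set of their neighbors, and increase $x$ by $1$.
\item If $y\ge1$, call $\Sift_{k-1}(v,F'-x,y)$ for each $v\in M$.
\begin{enumerate}
\item If all calls return lists, replace $M$ by their union and increase $x$ by $y$.
\item Otherwise take one returned witness $w$. If it is a $k$-witness for $(F,\ell)$, return it. If not, \emph{restart}: set $F'\gets F'-x/2$, $M\gets\{w\}$ and $x\gets0$.
\end{enumerate}
\end{enumerate}
When the loop ends, return $M$.

\subsection{Analysis of the \textsc{Sift} Algorithm}

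\begin{lemma}[Locality]\label{lem:local}
Whatever the predictions, every node that $\Sift_k(c,F,\ell)$ lists or uses as the center of a survey is joined to $c$ by a known walk of length at most $C_k\ell$.
\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k\ge1$, let the \emph{anchor} be the node of the last restart, or $c$ if there was none. By induction, $M$ lies within $Cx$ of the anchor. The next iteration only involves nodes within $C(x+\max(y,1))\le2Cx+C$ of the anchor.

A restart moves the anchor by at most $2Cx$ and lowers $F'$ by $x/2$. So the anchor is always within $4C(F-F')$ of $c$. Inside the loop $(F-F')+x<\ell$, so all these nodes are within $4C\ell+C\le C_k\ell$ of $c$.
\end{proof}

\begin{lemma}[Correctness]\label{lem:sift}
Suppose $d(c)\le F$, and $\Sift_k(c,F,\ell)$ completes after surveying only rich samples. If it returns a list, that list contains a node with $d\le F-\ell$.
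\end{lemma}
\begin{proof}
Let $k=0$. If $\rho_s(c)>\ell$, then all of $B(c,\ell)$ was visited, so it does not contain the goal. It therefore contains a node with $d=d(c)-\ell$. If $\rho_s(c)\le\ell$, an honest prediction in $N_s(c)$ is at most $F+\ell$, so $c$ is returned as a witness.

For $k\ge1$ we show that $M$ always contains a node with $d\le F'-x$. This holds initially. It is preserved by line~1 and, by induction, by line~2(a).

Consider a restart at $w$. This node is a $(k-1)$-witness for $(F'-x,y)$. So $\rho_s(w)\le y\le x/8$, and more than $(k-1)s/q$ predictions in $N_s(w)$ are at most
\[ F'-x+2Cy\le F'-3x/4 . \]
Since $y\le\ell$ and $w$ is not a $k$-witness for $(F,\ell)$, at most $ks/q$ predictions in $N_s(w)$ are at most $F+2C_k\ell$. Hence fewer than $s/q$ of them lie in the interval
\[ (F'-3x/4,\;F+2C_k\ell]. \]
By Lemma~\ref{lem:local}, every honest prediction in $N_s(w)$ is at most $d(c)+C_k\ell+y\le F+2C_k\ell$. The sample is rich, so some honest prediction is at most $F'-3x/4$. Therefore $d(w)\le F'-3x/4+y\le F'-x/2$, as required.
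\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Constants here depend on $q$ and $\Delta$. For $H=2,4,8,\dots$, run $\Sift_q(r,H,H)$ with
\[ s=\bigl\lceil q^2\bigl((5^qH+1)\ln\Delta+H\bigr)\bigr\rceil=O(H), \]
visit every node of the returned list, and return to $r$.

There are at most $\Delta^{5^qH+1}$ nodes within distance $5^qH$ of $r$. With probability at least $1-\exp(-H)$, all their samples are rich. This event does not depend on the predictions. If it holds and $H\ge D$, then Lemmas~\ref{lem:local} and~\ref{lem:sift} show that the round finds the goal.

It remains to bound the worst-case cost of a round. All calls have $\ell\le H$. Let $Z_k\ge1$ bound the list sizes of $\Sift_k$, and let $S_k$ bound its cost. We may take $Z_0=s$ and $S_0=2s^2$.

A call restarts at most $H$ times. Between restarts it executes line~1 at most $8C$ times. It executes line~2 only $O(\log H)$ times, since line~2(a) multiplies $x$ by at least $1+1/(16C)$. Using Lemma~\ref{lem:local} for the walks between list nodes, we get
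\[ Z_k\le\Delta^{8C}Z_{k-1}^{O(\log H)},\qquad S_k\le O(H\log H)\cdot Z_k\cdot(S_{k-1}+O(H)). \]
So a round costs $\exp(O(\log^{q+1}H))$. For $H\ge D$, the round with guess $2H$ is reached with probability at most $\exp(-H)$. Summing over the rounds proves the theorem.
\end{proof}

\section{Closing Remarks}

Distance predictions support search at linear cost on every bounded-degree graph exactly when the corruption rate is below $1/2$. Three questions remain open. For $p\ge1/2$ our bounds are far apart, and we do not know whether polynomial cost is always possible. Against the omniscient adversary we have only the quasi-polynomial bound, even for small $p$. Finally, we have not determined the best exponent of $\Delta$ in Theorem~\ref{thm:main}.

\section{Further Discussion}\label{sec:further}

\subsection{Memory}

Banerjee et al.\ also ask for algorithms that use little space on implicitly defined graphs. In that setting one can jump to a node whose name is stored, so the algorithm of \S\ref{sec:general} need not record its walk. Round $J$ keeps one stack frame per level of \textsc{Descend}, and one sample per level of the current hop tree. For constant $p$, $a$ and $\Delta$ this is $O(J\log J)$ names, predictions and counters. The proof of Theorem~\ref{thm:main} shows that round $J+1$ is reached with probability at most $2^{-J}$ once $J\ge J^*$. The expected memory is therefore $O(\log D\log\log D)$ words.

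\subsection{Planning in Graphs of Bounded Doubling Dimension}

In the \emph{planning} problem of~\cite{BCGL}, the graph and all predictions are known, and $\cE$ is an arbitrary set of errors. For doubling dimension $\alpha$, that paper proves the bound $D+2^{O(\alpha)}|\cE|^2$ and conjectures that the square is unnecessary. Applying its counting argument to whole balls confirms this.

\begin{proposition}
The planning algorithm of~\cite{BCGL} has cost at most $D+2^{O(\alpha)}|\cE|$.
\end{proposition}
\begin{proof}
Let $\varphi(v)$ be the number of nodes $w$ with $f(w)\ne d(w,v)$. In round $i$, the algorithm tours a minimum Steiner tree of a set $S\subseteq\{v:\varphi(v)<2^i\}$. It is shown in~\cite[\S5]{BCGL} that the moves between tours cost $D+O(|\cE|)$ in total, and that a round with $|S|\ge2$ is run only if $2^i\le2|\cE|$. So it suffices to connect such an $S$ with $2^{O(\alpha)}2^i$ edges.

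For $v,v'\in S$, fewer than $2^{i+1}$ nodes have different distances to $v$ and $v'$. Applied to a shortest path, this shows that $S$ has diameter $R<2^{i+1}$. Each $v\in S$ has some $v'\in S$ with $d(v,v')\ge R/2$. Every node at distance less than $R/4$ from $v$ is strictly closer to $v$ than to $v'$. This open ball therefore has fewer than $2^{i+1}$ nodes.

A maximal subset of $S$ with pairwise distances at least $R/4$ has $2^{O(\alpha)}$ points, and their open balls cover $S$. Take a spanning tree of each ball, and join the centers by paths of length at most $R$.
\end{proof}

\end{document}
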